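\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{times}
\usepackage{fullpage}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Analysis of the Linear Programming Algorithm\\ for Discrepancy in Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A theorem of Eldan and Singh~\cite{ES} says that a partial coloring can be found by optimizing one random linear function. If $K\subseteq\RR^n$ is a symmetric convex body of Gaussian measure at least $e^{-\eps n}$ and $\eps$ is small, then with probability at least $\frac12$ the maximizer over $K\cap[-1,1]^n$ has $\Omega(n)$ coordinates equal to $\pm1$. Their proof combines \v{S}id\'ak's lemma, Gaussian concentration and a Gaussian form of Urysohn's inequality.

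We give a short proof in which a single application of the Pr\'ekopa--Leindler inequality replaces all three tools. It covers every dimension, allows a larger $\eps$, and bounds the failure probability by $e^{-n/1000}$.
\end{abstract}

\section{Introduction}

Combinatorial discrepancy measures how evenly a family of sets can be split by two colors; the monograph of Bansal and Nikolov~\cite{BN} gives a current account of the subject. For sets $S_1,\ldots,S_m\subseteq[n]$, one looks for a \emph{coloring} $\chi\in\{-1,1\}^n$ that keeps
$$
\max_{j\in[m]}\Bigl|\sum_{i\in S_j}\chi_i\Bigr|
$$
small. Spencer~\cite{Spencer} proved that $O(\sqrt n)$ is achievable when $m=n$. The geometric approach of Gluskin~\cite{Gluskin} and Giannopoulos~\cite{Gian} obtains this bound by iterating a statement about convex sets: a symmetric convex body of large enough Gaussian measure contains a \emph{partial coloring}, that is, a point of $[-1,1]^n$ with $\Omega(n)$ coordinates equal to $\pm1$.

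These proofs rest on the pigeonhole principle. The first efficient algorithms for set systems are due to Bansal~\cite{Bansal} and to Lovett and Meka~\cite{LM}. For a general body $K$, Rothvo\ss~\cite{Rothvoss} showed that it suffices to project a Gaussian vector onto $K\cap[-1,1]^n$. Eldan and Singh~\cite{ES} then showed that the Gaussian vector can instead serve as a linear objective. When $K$ is a polytope, their algorithm is a linear program.

The two analyses follow the same plan. One discards the cube constraints that are slack at the optimum, and uses \v{S}id\'ak's lemma to see that the resulting body is still large. Gaussian concentration then gives a tail bound that survives a union bound over the possible sets of tight constraints. For the linear objective, Eldan and Singh also truncate $K$ to control a Lipschitz constant, and estimate the expected optimum through a Gaussian Urysohn inequality, which they derive by averaging random rotations. Later work on the projection algorithm has weakened the hypothesis on $K$ with similar tools. Reis and Rothvo\ss~\cite{RR} use the same three inequalities, while Courtade~\cite{Courtade} combines concentration with a new correlation inequality.

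\subsection{Our Results}

We give a simpler proof of the main theorem of Eldan and Singh~\cite[Theorem 1.1]{ES}. Let $\gamma_n$ be the standard Gaussian measure on $\RR^n$ and let $\Gamma$ be a random vector with this law. By a symmetric convex body we mean a closed convex set $K=-K$ with nonempty interior, possibly unbounded. Throughout,
$$
x=\arg\max\bigl\{\langle\Gamma,y\rangle : y\in K\cap[-1,1]^n\bigr\},
\qquad
N=\#\{i\in[n]:|x_i|=1\}.
$$

\begin{theorem}[Eldan--Singh, with explicit constants]\label{thm:main}
Let $0<\eps\le10^{-6}$ and $\delta=10^{-4}$. For every $n\ge1$ and every symmetric convex body $K\subseteq\RR^n$ with $\gamma_n(K)\ge e^{-\eps n}$, we have $\PP(N\ge\delta n)\ge\frac12$.
\end{theorem}

This contains the original statement, which asks for some $\delta=\delta(\eps)>0$ whenever $\eps<\bigl((1-\sqrt{2/\pi})/32\bigr)^4\approx1.6\cdot10^{-9}$. For $n\ge1000$, Theorem~\ref{thm:main} is immediate from the following estimate.

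\begin{theorem}\label{thm:moment}
Every symmetric convex body $K\subseteq\RR^n$ satisfies
$$
\EE\bigl[e^{-4N}\bigr]\le\frac{e^{-n/300}}{\sqrt{\gamma_n(K)}}.
$$
In particular, if $\gamma_n(K)\ge e^{-n/300}$, then $\PP(N<10^{-4}n)\le e^{-n/1000}$.
\end{theorem}

The simplification comes from estimating a Laplace transform of the optimal value directly, instead of estimating its mean and then its fluctuations. Over a section of $K$ by a $d$-dimensional coordinate subspace, the transform at $t\in(0,1]$ is at most $(1+t)^{-d}/\gamma_n(K)$. The binomial theorem adds up these bounds over all sections. Thus we need no correlation inequality, concentration theorem, comparison with a ball, truncation of $K$ or estimate of binomial coefficients.

Several ideas come from earlier work. Discarding slack constraints and running over all tight sets is due to Rothvo\ss~\cite{Rothvoss}. That the gain comes from $\EE|\Gamma_1|=\sqrt{2/\pi}<1$ is the observation of Eldan and Singh~\cite{ES}. Passing to central sections is a standard step in this area~\cite{Gian,Rothvoss,DNTT,RR}. The bound on the Laplace transform, Lemma~\ref{lem:laplace}, is an easy relative of the functional Santal\'o inequality~\cite{AKM}, and we prove it in the way Maurey~\cite{Maurey} proved the Gaussian property~$(\tau)$. Our contribution is to show that this one bound suffices for the analysis.

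Section~\ref{sec:moment} contains the proof of Theorem~\ref{thm:moment}. Section~\ref{sec:main} adds an elementary argument for $n<1000$, which completes Theorem~\ref{thm:main}; the proof in the arXiv version of~\cite{ES} is written for large $n$ only.

\section{An exponential moment bound for the linear program}\label{sec:moment}

Write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_1$ for the $\ell_1$ norm. The \emph{support function} of a nonempty set $A$ is
$$
h_A(b)=\sup_{a\in A}\langle a,b\rangle,
$$
and we use the convention $e^{-\infty}=0$. The support function of $K\cap[-1,1]^n$ is finite and convex, so it is almost surely differentiable at $\Gamma$. Its gradient there is the unique maximizer $x$. Hence $x$ and $N$ are well defined random variables. For $J\subseteq[n]$, put
$$
\RR^J=\{y\in\RR^n: y_i=0\text{ for all }i\notin J\},
\qquad
K_J=K\cap\RR^J.
$$

Our one classical ingredient is the midpoint case of the Pr\'ekopa--Leindler inequality~\cite{Leindler,Prekopa}.

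\begin{theorem}[Pr\'ekopa--Leindler]\label{thm:PL}
Let $f,g,u:\RR^d\to[0,\infty)$ be integrable functions with $f(a)g(b)\le u\bigl(\frac{a+b}{2}\bigr)^2$ for all $a,b\in\RR^d$. Then $\int f\cdot\int g\le\bigl(\int u\bigr)^2$.
\end{theorem}

It shows that a set of large Gaussian measure rarely has a small support function.

\begin{lemma}\label{lem:laplace}
Let $A\subseteq\RR^d$ be closed and nonempty, and let $G$ be a standard Gaussian vector in $\RR^d$. For $0<t\le1$,
$$
\gamma_d(A)\,\EE\bigl[e^{-t h_A(G)}\bigr]\le(1+t)^{-d}.
$$
\end{lemma}

\begin{proof}
For $a\in A$ and $b\in\RR^d$ we have $h_A(b)\ge\langle a,b\rangle$, and
$$
\frac{\|a\|^2+\|b\|^2}{2}+t\langle a,b\rangle
=(1+t)\Bigl\|\frac{a+b}{2}\Bigr\|^2+(1-t)\Bigl\|\frac{a-b}{2}\Bigr\|^2
\ge(1+t)\Bigl\|\frac{a+b}{2}\Bigr\|^2 .
$$
So Theorem~\ref{thm:PL} applies to
$$
f(a)=\mathbf 1_A(a)\,e^{-\|a\|^2/2},\qquad
g(b)=e^{-\|b\|^2/2-t h_A(b)},\qquad
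u(m)=e^{-(1+t)\|m\|^2/2}.
$$
It gives $\int f\cdot\int g\le\bigl(2\pi/(1+t)\bigr)^d$. Divide by $(2\pi)^d$.
\end{proof}

We apply this to the sections of $K$. This is the only step that uses symmetry.

\begin{corollary}\label{cor:sections}
For every symmetric convex body $K\subseteq\RR^n$ and every $J\subseteq[n]$,
$$
\EE\bigl[e^{-h_{K_J}(\Gamma)/4}\bigr]\le\frac{(4/5)^{|J|}}{\gamma_n(K)}.
$$
\end{corollary}

\begin{proof}
If $J$ is empty, the left side is $1$ and the claim holds. Otherwise, by Fubini's theorem there is a vector $z\perp\RR^J$ whose slice $A=\{a\in\RR^J:a+z\in K\}$ has $\gamma_{|J|}(A)\ge\gamma_n(K)$. For $a,a'\in A$, the point $(a-a')/2$ is the midpoint of $a+z\in K$ and $-(a'+z)\in K$, so it lies in $K_J$. Therefore
$$
h_{K_J}(\Gamma)\ge\tfrac12\bigl(h_A(\Gamma)+h_A(-\Gamma)\bigr).
$$
Since the exponential is convex and $-\Gamma$ has the same law as $\Gamma$, we get $\EE[e^{-h_{K_J}(\Gamma)/4}]\le\EE[e^{-h_A(\Gamma)/4}]$. Now use Lemma~\ref{lem:laplace} in $\RR^J$, with $G=(\Gamma_j)_{j\in J}$ and $t=\frac14$.
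\end{proof}

It remains to sum over the sections.

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Let $F=\{i:|x_i|<1\}$ be the set of uncolored coordinates, so that $N=n-|F|$. If $y\in K_F$ and $\eta>0$ is small, then $(1-\eta)x+\eta y$ lies in $K\cap[-1,1]^n$: its coordinates in $F$ stay inside $(-1,1)$, and the others equal $\pm(1-\eta)$. Optimality of $x$ gives $\langle\Gamma,y\rangle\le\langle\Gamma,x\rangle$, and hence
\begin{equation}\label{eq:slack}
h_{K_F}(\Gamma)\le\langle\Gamma,x\rangle\le\|\Gamma\|_1 .
\end{equation}
Consequently
$$
e^{-8N-\|\Gamma\|_1/4}\le\sum_{J\subseteq[n]}e^{-8(n-|J|)}\,e^{-h_{K_J}(\Gamma)/4},
$$
as one sees from the term $J=F$ alone. Take expectations. By Corollary~\ref{cor:sections} and the binomial theorem,
\begin{equation}\label{eq:sum}
\EE\bigl[e^{-8N-\|\Gamma\|_1/4}\bigr]\le\frac{(4/5+e^{-8})^n}{\gamma_n(K)}\le\frac{0.8004^{\,n}}{\gamma_n(K)}.
\end{equation}
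On the other hand, completing the square gives
\begin{equation}\label{eq:onedim}
\EE\bigl[e^{|\Gamma_1|/4}\bigr]=2e^{1/32}\,\PP\bigl(\Gamma_1\le\tfrac14\bigr)
\le e^{1/32}\Bigl(1+\tfrac14\sqrt{2/\pi}\Bigr)\le\tfrac{32}{31}\cdot\tfrac65<1.24 .
\end{equation}
By Cauchy--Schwarz, \eqref{eq:sum} and \eqref{eq:onedim},
$$
\bigl(\EE[e^{-4N}]\bigr)^2
\le\EE\bigl[e^{-8N-\|\Gamma\|_1/4}\bigr]\,\EE\bigl[e^{\|\Gamma\|_1/4}\bigr]
\le\frac{(0.8004\cdot1.24)^n}{\gamma_n(K)}
\le\frac{e^{-n/150}}{\gamma_n(K)},
$$
because $0.8004\cdot1.24<0.993<1-\frac1{150}$. This is the first assertion. If $\gamma_n(K)\ge e^{-n/300}$, then Markov's inequality gives
\[
\PP(N<10^{-4}n)\le e^{n/2500}\,\EE\bigl[e^{-4N}\bigr]\le e^{n/2500-n/600}\le e^{-n/1000}.\qedhere
\]
\end{proof}

\noindent\textbf{Starting from a Fractional Coloring.}
The proof is unchanged if the cube is replaced by a product of closed subintervals of $[-1,1]$, each with $0$ in its interior, and $N$ counts the coordinates of $x$ at an endpoint. Given $c\in(-1,1)^n$, use the box $\frac12([-1,1]^n-c)$. Then $c+2x$ is a point of $(c+2K)\cap[-1,1]^n$ with $N$ coordinates equal to $\pm1$. This is the step that one iterates to obtain Spencer's theorem, as in~\cite[Section 4]{Rothvoss}.

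\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If $n\ge1000$, Theorem~\ref{thm:moment} gives $\PP(N<\delta n)\le e^{-1}<\frac12$. If $n<1000$, then $\delta n<1$, so we only have to bound $\PP(N=0)$.

Suppose that $N=0$ and $\Gamma\in K$. Then \eqref{eq:slack}, with $F=[n]$, gives
$$
\|\Gamma\|^2\le h_K(\Gamma)\le\|\Gamma\|_1\le\sqrt n\,\|\Gamma\|,
$$
so $\|\Gamma\|^2\le n$. Put $p=\PP(\|\Gamma\|^2>n)$. The variable $N$ depends only on the direction of $\Gamma$, which is independent of its length. Hence
\begin{equation}\label{eq:small}
p\,\PP(N=0)=\PP\bigl(N=0,\ \|\Gamma\|^2>n\bigr)\le\PP(\Gamma\notin K)\le\eps n\le10^{-3}.
\end{equation}

The standard fourth moment argument shows that $p\ge\frac1{60}$. Indeed, $Z=\|\Gamma\|^2-n$ has $\EE Z=0$, $\EE Z^2=2n$ and $\EE Z^4=60n+12n(n-1)\le60n^2$. By Cauchy--Schwarz, $\EE|Z|=2\,\EE[Z\mathbf 1_{Z>0}]\le2\sqrt{2np}$. H\"older's inequality then gives
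$$
8n^3=(\EE Z^2)^3\le(\EE|Z|)^2\,\EE Z^4\le8np\cdot60n^2,
$$
as claimed. Now \eqref{eq:small} yields $\PP(N=0)\le0.06<\frac12$. \qed

\begin{thebibliography}{99}

\bibitem{AKM}
S.~Artstein-Avidan, B.~Klartag and V.~Milman.
The Santal\'o point of a function, and a functional form of the Santal\'o inequality.
\emph{Mathematika}, 51:33--48, 2004.

\bibitem{Bansal}
N.~Bansal.
Constructive algorithms for discrepancy minimization.
In \emph{FOCS}, pages 3--10, 2010.

\bibitem{BN}
N.~Bansal and A.~Nikolov.
\emph{Discrepancy Theory: An Algorithmic and Geometric Perspective}.
arXiv:2608.00140, 2026.

\bibitem{Courtade}
T.~A. Courtade.
Convex-order minorants and Gaussian correlation inequalities.
arXiv:2612.29273, 2026.

\bibitem{DNTT}
D.~Dadush, A.~Nikolov, K.~Talwar and N.~Tomczak-Jaegermann.
Balancing vectors in any norm.
In \emph{FOCS}, pages 1--10, 2018.

\bibitem{ES}
R.~Eldan and M.~Singh.
Efficient algorithms for discrepancy minimization in convex sets.
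\emph{Random Structures \& Algorithms}, 53(2):289--307, 2018.
Statements are quoted from arXiv:1409.2913, 2014.

\bibitem{Gian}
A.~Giannopoulos.
On some vector balancing problems.
\emph{Studia Math.}, 122(3):225--234, 1997.

\bibitem{Gluskin}
E.~D. Gluskin.
Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces.
\emph{Math. USSR-Sbornik}, 64(1):85--96, 1989.

\bibitem{Leindler}
L.~Leindler.
On a certain converse of H\"older's inequality II.
\emph{Acta Sci. Math. (Szeged)}, 33:217--223, 1972.

\bibitem{LM}
S.~Lovett and R.~Meka.
Constructive discrepancy minimization by walking on the edges.
In \emph{FOCS}, pages 61--67, 2012.

\bibitem{Maurey}
B.~Maurey.
Some deviation inequalities.
\emph{Geom. Funct. Anal.}, 1(2):188--197, 1991.

\bibitem{Prekopa}
A.~Pr\'ekopa.
On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

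\bibitem{RR}
V.~Reis and T.~Rothvo\ss.
Vector balancing in Lebesgue spaces.
\emph{Random Structures \& Algorithms}, 62(3):667--688, 2023.

\bibitem{Rothvoss}
T.~Rothvo\ss.
Constructive discrepancy minimization for convex sets.
\emph{SIAM J. Comput.}, 46(1):224--234, 2017. arXiv:1404.0339.

\bibitem{Spencer}
J.~Spencer.
Six standard deviations suffice.
\emph{Trans. Amer. Math. Soc.}, 289(2):679--706, 1985.

\end{thebibliography}

\end{document}
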